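# Exact synchronization time and pattern selection in a ring of pulse-coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the global dynamics of a ring of $L$ pulse-coupled oscillators with unidirectional coupling. For an excitatory linear phase response of strength $\varepsilon$ and random initial phases, the number of synchronized clusters performs an exact random walk. The mean time to synchronization is $(\frac12+\frac13+\dots+\frac1L)/\varepsilon$ for every $L$ and every $\varepsilon>0$, and its fluctuations stay bounded as $L$ grows. For inhibitory coupling, with a linear or nonlinear response, every initial condition other than exact synchrony converges to a phase-locked pattern, which can be identified in a single pass around the ring. The volumes of the basins of attraction obey a Gaussian law that is never centered at the chessboard. For the linear response we obtain its center in closed form, together with the relaxation time, which grows as $L^2$.

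## I. INTRODUCTION

Pacemaker cells, neurons and fireflies interact through brief pulses, and populations of such units can either fire in unison or settle into waves [1,2]. The theory is most developed for all-to-all coupling. There, Mirollo and Strogatz proved that excitatory pulses synchronize almost every initial condition [3], and more recent work has described the growth of clusters [4] and computed some basin volumes exactly [5]. Much less is known about local coupling. For example, synchronization times proportional to the logarithm of the size were observed in simulations of integrate-and-fire lattices long ago [6], but we know of no lattice model for which this time has been calculated.

The natural testing ground is the unidirectional ring of Díaz-Guilera, Pérez and Arenas [7]. For a linear phase response curve (PRC) they found a family of fixed points, attracting under inhibition and repelling under excitation. They argued from small rings and simulations that this local property governs the global behavior, and they left open the time needed to reach the final state. Dror *et al.* gave a local stability criterion for rings with general PRCs [8]. Vilar and Corral showed that an increasing excitatory PRC synchronizes the ring for almost all initial conditions [9], without computing how long this takes. For inhibition, Guardiola and Díaz-Guilera counted the firing orders associated with each pattern and proposed a mean-field estimate of the basin volumes at weak coupling [10]. Gaussian basin volumes are also known in rings with continuous-time coupling, from simulations [11] and from recent analytical work [12,13].

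Our aim is to replace the local and approximate parts of this picture by global and exact ones, at arbitrary coupling strength. For excitation we compute the mean synchronization time of a ring of any size, Eq. (22), and control its fluctuations, Eqs. (23) and (24). For inhibition we prove convergence from every initial condition, determine the basins exactly, Eq. (10), and derive the law of their volumes, Eq. (14), and the relaxation time, Eq. (20). The first three of these inhibitory results also hold for nonlinear PRCs.

Section II defines the model, and Sec. III illustrates the two mechanisms with three oscillators. Rings of arbitrary size are treated in Sec. IV for inhibition and in Sec. V for excitation. Section VI contains the conclusions, and three longer calculations are given in the appendices.

## II. THE MODEL

We place $L=N+1\ge2$ oscillators on a ring and label them modulo $L$. The phases grow at unit rate, and the firing rule is

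$$
\phi_i\ge1\quad\Longrightarrow\quad \phi_i\to0,\qquad \phi_{i+1}\to g(\phi_{i+1}). \tag{1}
$$

The linear model of Ref. [7] has $g(\phi)=\mu\phi$ with $\mu=1+\varepsilon$. A unit pushed to the threshold fires at the same instant, so that avalanches are possible. Units that reach the threshold together are reset before their pulses are delivered. A pulse that coincides with such a firing is therefore received after it, at phase zero, where it has no effect.

For excitation we study the linear model with any $\varepsilon>0$. For inhibition we allow any $g(\phi)=\phi-h(\phi)$ whose delay $h$ satisfies, for some $\delta>0$,

$$
h(0)=0,\qquad \delta\le\frac{h(y)-h(x)}{y-x}\le1-\delta\qquad(0\le x<y\le1). \tag{2}
$$

Both $g$ and $h$ are then increasing. The linear inhibitory model has $h(\phi)=a\phi$, with $a=-\varepsilon\in(0,1)$ and $\mu=1-a$.

We count time from the first firing and give the label 0 to a unit that fires then. An initial condition thus consists of $\phi_0=1$ and a point $(\phi_1,\dots,\phi_N)$ of the cube $(0,1]^N$. Volumes, probabilities and averages $\langle\cdot\rangle$ refer to the uniform distribution on this cube, as in Ref. [10].

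## III. THREE OSCILLATORS

Both mechanisms can already be seen in the linear model with $L=3$.

### A. Inhibitory coupling

Take a generic initial condition. Unit 1 is delayed at time zero and fires at $\tau_1=1-\mu\phi_1$. If $\phi_2>\mu\phi_1$, unit 2 fires earlier and the order is 0,2,1. Otherwise unit 2 is delayed as well, and fires at $\tau_2=1-\mu\phi_2+a\tau_1$. For $\tau_2<1$ the order is 0,1,2. For $\tau_2>1$ unit 0 fires a second time before receiving any pulse, an event called an advancement in Ref. [7].

We shall prove that this first round decides the outcome. The pattern with order 0,1,2 attracts the triangle

$$
\frac a\mu\,(1-\mu\phi_1)<\phi_2<\mu\phi_1,\qquad \phi_1<1, \tag{3}
$$

whose area is $(1-2a)^2/2\mu^2$ for $a<1/2$. All other nonsynchronous states go to the pattern with order 0,2,1.

### B. Excitatory coupling

The first pulse makes unit 1 fire if $\phi_1\ge1/\mu$. Conditioned on the opposite event, $(y_1,y_2)=(\mu\phi_1,\phi_2)$ is uniform on the unit square. We drive the system until the next firing and relabel the units starting from the one that fires. The new phases are

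$$
(\phi_1',\phi_2')=\begin{cases}(1+y_2-y_1,\;1-y_1), & y_1>y_2,\\ (1-y_2,\;1+y_1-y_2), & y_2>y_1.\end{cases}
$$

Both branches preserve area, and their images are the two halves $\phi_1'>\phi_2'$ and $\phi_1'<\phi_2'$ of the square. The new phases are thus uniform again. Although the dynamics is deterministic, each pulse has the same chance of triggering its target as the first one had.

## IV. $N+1$ OSCILLATORS: INHIBITORY COUPLING

### A. Phase ordering

Inhibitory pulses never advance a phase, so consecutive firings of a unit are at least one time unit apart. The same holds for the pulses that a unit receives. After a pulse received at phase $x\in[0,1)$, the unit needs a time $1-g(x)\le1$ to fire, so it fires before the next pulse is delivered. Each cycle therefore contains at most one pulse, and its duration is $1$ or $1+h(x)$. In particular, all durations lie in $[1,1+h(1))$.

Let $T$ be the time from a pulse received at phase $x$ to the following pulse. The time left after the intervening firing is

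$$
x'=g(x)+T-1<g(1)+h(1)=1. \tag{4}
$$

The unit cannot fire a second time, and $x'$ is the phase at which it receives the next pulse. Hence *from its first pulse onward, every unit alternates strictly between receiving and firing.* Advancements are confined to the time before that first pulse.

Let $u_i=1-\phi_i$, let $\tau_i$ be the first firing time of unit $i$, and let $k_i$ be the number of times it fires before its first pulse is delivered. Since $\tau_i<2$, and unit $i$ fires at $u_i,u_i+1,\dots$ while undisturbed,

$$
k_i=1+\lfloor\tau_{i-1}-u_i\rfloor\in\{0,1,2\}. \tag{5}
$$

The first firing times follow from one pass around the ring. We have $\tau_0=u_0=0$ and, for $i=1,\dots,N$,

$$
\tau_i=\begin{cases}u_i, & u_i\le\tau_{i-1},\\ u_i+h(1+\tau_{i-1}-u_i), & u_i>\tau_{i-1}.\end{cases} \tag{6}
$$

For $i=0$, Eq. (5) reads $k_0=1+\lfloor\tau_N\rfloor$.

Finally, let $t_i(r)$ be the $r$th firing time of unit $i$, and $x_i(r)$ the phase at which it receives its $r$th pulse. Alternation gives

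$$
t_{i-1}(r)=t_i(r-1+k_i)+x_i(r),\qquad r\ge2. \tag{7}
$$

### B. Convergence to the fixed points

By time 2 every unit has fired and has received a pulse. For $t\ge2$, let $X_i(t)$ be the phase at which unit $i$ received its latest pulse. When unit $i-1$ fires, the cycle it has just completed lasted $1+h(X_{i-1})$. By Eqs. (4) and (2), its firing produces the update

$$
X_i\to g(X_i)+h(X_{i-1})=(1-w)X_i+wX_{i-1},\qquad \delta\le w\le1-\delta. \tag{8}
$$

The right-hand side is evaluated just before the firing, and the weight $w$ may change from one update to the next.

The dynamics is thus an asynchronous averaging process, and the usual maximum principle for such processes applies [14]. The largest $X_i$ cannot increase and the smallest cannot decrease. Let $M$ be the largest value at some time $t\ge2$, let $\Omega(t)$ be the spread between largest and smallest, and put $d_i=M-X_i\ge0$ from then on. An update replaces $d_i$ by at least $\delta\max(d_i,d_{i-1})$.

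Every unit is updated once or twice in a half-open time window of length 2. If $d_i\ge c$ at the start of a window, then $d_i\ge\delta^2c$ throughout it, and $d_{i+1}\ge\delta^4c$ at its end. Starting from a unit with $d_i=\Omega(t)$, we find that after $N$ windows all the $d_j$ are at least $\delta^{4N}\Omega(t)$. Therefore

$$
\Omega(t+2N)\le(1-\delta^{4N})\,\Omega(t). \tag{9}
$$

All the $X_i$ converge exponentially to a common value $x^*<1$, and all cycle durations converge to $T^*=1+h(x^*)$.

To identify the limit we sum Eq. (7) around the ring, which gives $\sum_ix_i(r)=\sum_i[t_i(r)-t_i(r-1+k_i)]$. Letting $r\to\infty$,

$$
\frac{x^*}{1+h(x^*)}=\frac mL,\qquad m=L-\sum_{i=0}^Nk_i. \tag{10}
$$

By Eq. (2), $x/[1+h(x)]$ is strictly increasing on $[0,1]$. The integer $m$ therefore determines $x^*$, and $m<L/[1+h(1)]$. In the linear model $x^*=m/(L+m\varepsilon)$, which are the fixed points of Ref. [7].

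It remains to find which values of $m$ occur. The argument leading to Eq. (9) also shows that the smallest $X_i$ rises by at least $\delta^{4N}\Omega(t)$ in a time $2N$. Hence $x^*=0$ only if all $X_i(2)$ vanish. Since $x'\ge g(x)$ in Eq. (4), all earlier pulses must then have arrived at phase zero, and the initial condition was synchronous.

Conversely, let $1\le m<L/[1+h(1)]$. Equation (10) has a solution $x^*\in(0,1)$, and the firing times $rT^*-ix^*$, with $r$ an integer, define a periodic solution, which we call pattern $m$. Its pulses arrive at a phase strictly between 0 and 1, so small perturbations do not change the $k_i$. We have proved the following.

*Under condition (2), every initial condition except exact synchrony converges exponentially to the pattern $m$ given by Eqs. (5), (6) and (10). The patterns that occur are exactly those with $1\le m<L/[1+h(1)]$, and each has a basin of positive volume.*

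In words, $m$ is the number of units that receive a pulse before they first fire, minus the number that fire twice before receiving one. The first term is the counting rule noticed in Ref. [10] for cycles without advancements.

### C. Pattern selection

Let $p_m$ be the volume of the basin of pattern $m$. In the linear model the $\tau_i$ are affine in the $u_i$ once the $k_i$ are fixed, so every basin is a finite union of convex polytopes. For instance, $m=N$ requires $k_1=\dots=k_N=0$ and $\tau_N<1$. In the variables $\tau_i=a+\mu u_i+a\tau_{i-1}$ this is the simplex $\tau_i>\tau_{i-1}+a$, $\tau_N<1$. The Jacobian is $\mu^N$, so

$$
p_N=\frac{(1-Na)^N}{N!\,(1-a)^N}\qquad(a<1/N). \tag{11}
$$

For large rings and general $h$, we use the fact that Eq. (6) is a Markov chain along the ring, driven by the independent variables $u_i$. We always have $\tau_i\ge u_i$. Hence, if $u_i>\frac12>u_{i+1}$, then $\tau_{i+1}=u_{i+1}$ regardless of the past. The chain thus forgets its state in two steps with probability at least $1/4$. It has a unique stationary law $\nu$, which it approaches exponentially fast in total variation, uniformly in the starting point.

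Averaging Eqs. (5) and (6) over $u_i$ gives

$$
\langle k_i\,|\,\tau_{i-1}=\tau\rangle=\tau,\qquad \langle\tau_i\,|\,\tau_{i-1}=\tau\rangle=\frac12+\int_{\min(\tau,1)}^1h(x)\,dx. \tag{12}
$$

Let $F$ be the distribution function of $\nu$ and $\bar\tau$ its mean. The stationary mean of $1-k_i$ is then

$$
v=1-\bar\tau=\frac12-\int_0^1h(x)F(x)\,dx. \tag{13}
$$

The renewal event above shows that $F(x)>0$ for $x>0$, so $v<1/2$.

In Appendix A we prove that *there is a $\sigma>0$ such that, as $L\to\infty$ and uniformly in $m$,*

$$
p_m=\frac1{\sqrt{2\pi\sigma^2L}}\exp\left[-\frac{(m-vL)^2}{2\sigma^2L}\right]+o(L^{-1/2}). \tag{14}
$$

*Moreover, for each $\eta>0$ the patterns with $|m/L-v|\ge\eta$ have a total basin volume exponentially small in $L$.*

The chessboard $m=L/2$ dominates in the small, weakly coupled rings of Refs. [7,10]. We now see that at any fixed coupling its basin is exponentially small in a large ring.

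In the linear model $v$ can be found explicitly. For $0\le y\le1$, the two branches of Eq. (6) give

$$
\Pr(\tau_i\le y\,|\,\tau_{i-1}=\tau)=\min(y,\tau)+\mu^{-1}\max(y-a-\tau,0).
$$

Averaging over $\nu$ and differentiating, we obtain the delay equation

$$
F'(y)=1-F(y)+\mu^{-1}F(y-a),\qquad F(y)=0\ \text{ for }y\le0. \tag{15}
$$

It determines $F$ successively on intervals of length $a$. As substitution confirms, the solution on $[0,1]$ is the finite sum

$$
F(y)=\sum_{0\le j<y/a}\frac1{\mu^j\,j!}\int_0^{y-ja}s^je^{-s}\,ds. \tag{16}
$$

Equations (13) and (16) give $v$ at every coupling. As $a\to1$ only the term $j=0$ survives, and $v\to1-2/e$. For small $a$, Eq. (15) gives $F'=1+O(a)$, and one iteration yields $F=y+a(y^2/2-y)+O(a^2)$. Hence

$$
v=\frac12-\frac a3+\frac{5a^2}{24}+O(a^3). \tag{17}
$$

### D. Relaxation time

The pattern is decided within two time units, but it is approached much more slowly. In the linear model, Eqs. (4) and (7) give

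$$
x_i(r+1)=\mu x_i(r)+a\,x_{i-1}(r+1-k_{i-1}),\qquad r\ge2. \tag{18}
$$

The generating functions $\sum_rx_i(r)z^{-r}$ obey a cyclic linear system whose determinant vanishes when

$$
(z-\mu)^L=a^Lz^m. \tag{19}
$$

Thus $x_i(r)-x^*$ is eventually a combination of modes $z^r$, with polynomial prefactors for multiple roots. Conversely, each root $z\ne1$ gives a small perturbation of the pattern. Equation (19) belongs to the local theory of Refs. [7,8], and what we add is its behavior for large $L$.

Let $\rho$ be the largest modulus of a root other than 1, and define the relaxation time as $t_{\rm rel}=T^*/|\ln\rho|$. Appendix B shows that, at fixed $a$ and uniformly in $m$,

$$
t_{\rm rel}=\frac{(L-ma)^2}{2\pi^2a(1-a)}\,\bigl[1+O(1/L)\bigr]. \tag{20}
$$

### E. Comparison with published simulations

Table I of Ref. [7] lists pattern frequencies for $a=0.1$. For $L=3,4,5$ it reports 38.6%, 7.5% and 0.8% for the pattern $m=N$, from 1000 runs. Equation (11) gives 39.5%, 7.8% and 0.82%.

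The same table tests the center of the distribution. The estimate of Ref. [10] has mean $L(1/2-a/12)$ to first order in $a$, so its shift from the chessboard is four times smaller than that in Eq. (17). The published data agree with Eq. (17):

| $L$ | Mean of $m$ from Ref. [7] | $vL$ from Eq. (17) | Estimate of Ref. [10] |
|---|---|---|---|
| 10 | 4.68 | 4.69 | 4.92 |
| 12 | 5.62 | 5.63 | 5.90 |
| 15 | 7.03 | 7.03 | 7.38 |

## V. $N+1$ OSCILLATORS: EXCITATORY COUPLING

### A. Dimensional reduction

Following Ref. [9], we say that a unit is *captured* when the pulse of its predecessor makes it fire. It was shown there that captures are permanent. We give a short proof for the linear model, because we also need the bound on which it rests.

Every cycle lasts between $1/\mu$ and $1$. The upper bound holds because pulses only advance phases. For the lower bound, suppose that some cycle is shorter than $1/\mu$. Among such cycles take those that end first, and among these a shortest one, say $(s,s']$. Two pulses in $(s,s']$ would delimit a shorter cycle of the predecessor ending no later, which is excluded. With at most one pulse, the phase at $s'$ is at most $\mu(s'-s)<1$, so the unit cannot fire. This is a contradiction.

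Now suppose that units $i-1$ and $i$ fire together. Unit $i$ receives nothing until $i-1$ fires again. At that moment its phase lies in $[1/\mu,1]$, so it fires too, and it has not fired in between.

The ring therefore splits into clusters, each consisting of an uncaptured *head* and the captured units that follow it. A cluster fires exactly when its head does. If there are $n\ge2$ clusters, their heads evolve as a ring of $n$ oscillators under rule (1). Complete synchronization occurs when $n$ reaches 1, and we denote that time by $\mathcal T_L$.

### B. Synchronization time

Call the head that started the current avalanche the *leader*, and call the arrival of a pulse at another head a *trial*. A trial succeeds if the head is captured and fails otherwise. The following property makes the model solvable.

*Given the outcomes of all previous trials, at the start of a trial the phases of the $n-1$ heads other than the leader, listed in ring order from the leader, are independent and uniform on $(0,1)$.*

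This holds for the first trial, and we proceed by induction, ignoring ties of probability zero. The trial succeeds when $\phi_1\ge1/\mu$, which has probability $q=\varepsilon/(1+\varepsilon)$. In that case the remaining $n-2$ phases are still independent and uniform. The pulse passes at once to the next head, and the property holds with $n-1$ in place of $n$.

If the trial fails, $\mu\phi_1$ is uniform on $(0,1)$. The avalanche ends with the leader at $y_0=0$ and the other heads at independent uniform phases $y_1,\dots,y_{n-1}$. The system is then driven for a time

$$
\Delta=1-\max_jy_j,\qquad \langle\Delta\rangle=\int_0^1(1-s)^{n-1}ds=\frac1n.
$$

If the maximum is attained at $J$, then $J$ becomes the new leader. With indices modulo $n$, the relabeled phases are

$$
\phi'_j=y_{J+j}-y_J\pmod 1,\qquad j=1,\dots,n-1.
$$

This linear map of the torus and its inverse, $y_{J+j}=\phi'_j-\phi'_{n-J}$ with $\phi'_0=0$, both have integer coefficients, so the map preserves volume. It carries the region where $y_J$ is the largest coordinate one-to-one onto the region where $\phi'_{n-J}$ is the smallest. For $J=1,\dots,n-1$ these images tile the cube. Since we do not condition on $J$, the new phases are uniform, and the induction is complete.

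The trials are therefore independent, each with success probability $q$. Observed after each avalanche, the number of clusters is a random walk with independent geometric decrements, stopped at 1. Equivalently, the numbers $B_n$ of failures that occur while there are $n$ clusters are independent, with

$$
\Pr(B_n=j)=q(1-q)^j,\qquad \langle B_n\rangle=\frac1\varepsilon,\qquad \operatorname{Var}B_n=\frac\mu{\varepsilon^2}. \tag{21}
$$

Let $S_n$ be the time spent with exactly $n$ clusters. Time elapses only in the drives that follow failures. Given the outcomes up to and including a failure at level $n$, the next drive has mean duration $1/n$. Summing over all trials gives $\langle S_n\rangle=\langle B_n\rangle/n$. This step does not require the durations to be independent of one another or of later outcomes. We conclude that *for every $L\ge2$ and every $\varepsilon>0$,*

$$
\langle\mathcal T_L\rangle=\frac1\varepsilon\sum_{n=2}^L\frac1n. \tag{22}
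$$

For large rings this equals $(\ln L+\gamma-1)/\varepsilon+O(1/L)$, where $\gamma$ is Euler's constant.

The use of uniform phases to follow cluster kinetics goes back to O'Keeffe, Krapivsky and Strogatz [4]. In their all-to-all model, uniformity is imposed by redrawing the phases after each firing. They asked whether some pulse rule could preserve it, and what happens under local coupling. The linear ring is an example of both.

### C. Fluctuations

Let $\mathcal T_{L\to n}=S_L+\dots+S_{n+1}$ be the time needed to reduce the number of clusters to $n$. Its mean is $\varepsilon^{-1}\sum_{j=n+1}^Lj^{-1}$. In Appendix C we prove that

$$
\bigl\langle\,|\mathcal T_{L\to n}-\langle\mathcal T_{L\to n}\rangle|\,\bigr\rangle\le C\,n^{-1/6},\qquad 1\le n<L, \tag{23}
$$

where $C$ depends only on $\varepsilon$. The number of clusters thus decays as $Le^{-\varepsilon t}$ while it is large. Taking $n=1$ shows that the fluctuations of $\mathcal T_L$ are bounded uniformly in $L$.

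When the count first reaches $n$, the heads have exactly the initial distribution of a ring of size $n$. Hence $\mathcal T_L=\mathcal T_{L\to n}+\mathcal T'$, where $\mathcal T'$ has the law of $\mathcal T_n$. By Eq. (23), the centered laws of $\mathcal T_L$ and $\mathcal T_n$ are within $Cn^{-1/6}$ of each other in the Wasserstein-1 distance, which is a complete metric. Therefore *$\mathcal T_L-\varepsilon^{-1}\ln L$ converges in distribution as $L\to\infty$, and the limit has mean $(\gamma-1)/\varepsilon$.*

At weak coupling the whole distribution is explicit. Since each of the $n$ heads fires at intervals between $1/\mu$ and $1$,

$$
n(S_n-1)\le B_n\le n(\mu S_n+1).
$$

As $\varepsilon\to0$, the variables $\varepsilon B_n$ converge to independent unit exponentials $E_n$. At fixed $L$, then, $\varepsilon\mathcal T_L$ converges in distribution to $\sum_{n=2}^LE_n/n$. By lack of memory, this sum has the law of the second largest of $L$ independent unit exponentials. Thus, for $t\ge0$,

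$$
\lim_{\varepsilon\to0}\Pr(\varepsilon\mathcal T_L\le t)=(1-e^{-t})^L+Le^{-t}(1-e^{-t})^{L-1}. \tag{24}
$$

## VI. CONCLUSIONS

The two signs of the coupling lead to different mechanisms and very different time scales. Inhibition forces each unit to alternate between receiving and firing as soon as it has received one pulse. The final pattern is therefore fixed in the first round, and the remaining evolution is an averaging process, which in the linear model takes a time of order $L^2$. In large rings the selected pattern lies within $O(\sqrt L)$ of $vL$, strictly below the chessboard.

Excitation with a linear PRC preserves the uniform distribution of the surviving phases. Captures then become independent trials, and the ring synchronizes in a time $\varepsilon^{-1}\ln L+O(1)$ whose mean is known exactly at every size. Together with Eq. (20), this answers the question about transient times raised in Ref. [7].

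Some problems remain open. The width $\sigma$ is given only as a stationary average, and the limit law of the synchronization time is explicit only at weak coupling. The exact excitatory results rely on the linearity of the PRC. Finally, both mechanisms use the fact that each unit has a single input, so bidirectional rings and higher-dimensional lattices will require other arguments.

## APPENDIX A: THE GAUSSIAN LAW

We first use the standard martingale decomposition for Markov chains. Let $Q$ be the transition operator of the chain (6), and let $\psi=\sum_{j\ge0}Q^j(\tau-\bar\tau)$. By the exponential convergence noted in Sec. IV C, $\psi$ is bounded, and $\psi-Q\psi=\tau-\bar\tau$. By Eq. (12),

$$
\xi_i=k_i-\tau_{i-1}+\psi(\tau_i)-(Q\psi)(\tau_{i-1}),\qquad i=1,\dots,N,
$$

are bounded martingale differences. Their sum telescopes to $\sum_{i=1}^Nk_i-N\bar\tau+\psi(\tau_N)-\psi(0)$. Hence

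$$
m=vL-\sum_{i=1}^N\xi_i+O(1),
$$

with a deterministic bound on the remainder.

If $|\xi_i|\le K$, Azuma's inequality [15] states that $\Pr(|\sum_i\xi_i|\ge y)\le2e^{-y^2/2NK^2}$. This gives the exponential bound stated after Eq. (14).

The conditional variance of $\xi_i$ is a bounded function of $\tau_{i-1}$. Its average along the chain therefore converges in probability to the stationary value $\sigma^2=\langle\xi^2\rangle_\nu$. For bounded martingale differences, this condition implies that $N^{-1/2}\sum_i\xi_i$ converges to a centered Gaussian of variance $\sigma^2$ [16]. The same then holds for $(m-vL)/\sqrt L$.

To pass to individual values of $m$ and to show that $\sigma>0$, we extract independent coin tosses from the sum. Divide the sites $1,\dots,N$ into $\lfloor N/5\rfloor$ consecutive blocks of five and a remainder, and number the sites of a block $1,\dots,5$. Call a block *good* if

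$$
u_1\in(\tfrac34,1),\qquad u_2\in(\tfrac12,\tfrac34),\qquad u_5\in(0,\tfrac14),\qquad u_3>u_4,
$$

and $u_3,u_4$ lie either both in $(\frac14,\frac12)$ or both in $(\frac34,1)$. Blocks are good independently with probability $1/1024$, and the two options are equally likely.

In a good block $\tau_2=u_2$, because $\tau_1\ge u_1>u_2$. In the first option the $u$'s keep decreasing, so $(k_3,k_4,k_5)=(1,1,1)$. In the second option $k_3=0$, and

$$
u_4<u_3\le\tau_3\le1+u_2<1+u_4,
$$

so $(k_3,k_4,k_5)=(0,1,1)$. In both cases $\tau_5=u_5$, and the choice has no effect on any other $k_i$.

Now condition on the set of good blocks and on all the $u$'s except the pairs $(u_3,u_4)$ in those blocks. Then $m$ is a constant plus one independent fair coin toss per good block. Consequently, for $N\ge5$ and $|\theta|\le\pi$,

$$
|\langle e^{\mathrm i\theta m}\rangle|\le\left[1-\frac{1-\cos(\theta/2)}{1024}\right]^{\lfloor N/5\rfloor}\le e^{-c\theta^2L}
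$$

with an absolute constant $c>0$.

Put $\theta=s/\sqrt L$. The characteristic function of $(m-vL)/\sqrt L$ tends to $e^{-\sigma^2s^2/2}$ and is bounded by $e^{-cs^2}$ for $|s|\le\pi\sqrt L$. Hence $\sigma^2\ge2c>0$. Dominated convergence in the inversion formula

$$
p_j=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\mathrm i\theta j}\langle e^{\mathrm i\theta m}\rangle\,d\theta
$$

then gives Eq. (14), uniformly in $j$.

## APPENDIX B: THE SLOWEST MODE

Near $z=1$ we write $z=e^\zeta$. Equation (19) becomes $f(\zeta)=2\pi\mathrm ij/L$ with $j$ an integer, where

$$
f(\zeta)=\ln\frac{e^\zeta-\mu}{a}-\frac mL\zeta=\beta\zeta-\frac{\mu}{2a^2}\zeta^2+O(\zeta^3),\qquad \beta=\frac{L-ma}{aL}.
$$

Since $\mu/a\le\beta\le1/a$, the function $f$ is invertible in a neighborhood of zero that does not depend on $L$ or $m$. For bounded $j$ and large $L$ there is thus exactly one small solution $\zeta_j$. We have $\zeta_0=0$ and

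$$
\operatorname{Re}\zeta_j=-\frac{2\pi^2j^2a\mu L}{(L-ma)^3}+O(L^{-3}).
$$

We must check that no other root decays more slowly than $\zeta_{\pm1}$. Every root satisfies $|z-\mu|=a|z|^{m/L}$. This is impossible for $|z|>1$, where $|z-\mu|\ge|z|-\mu>a|z|$. So $|z|\le1$ and $|z-\mu|\le a$. With $z=|z|e^{\mathrm i\omega}$, the last inequality gives

$$
2\mu|z|(1-\cos\omega)\le a^2-(|z|-\mu)^2\le2a(1-|z|).
$$

A root with $|z|\ge|e^{\zeta_1}|$ has $1-|z|=O(L^{-2})$, and hence $\omega=O(1/L)$. It is therefore one of the $e^{\zeta_j}$ with bounded $j$. Thus $\ln\rho=\operatorname{Re}\zeta_1$ for large $L$. Using $T^*=L/(L-ma)$, we obtain Eq. (20).

## APPENDIX C: FLUCTUATIONS OF THE SYNCHRONIZATION TIME

In this appendix $C$ denotes constants that depend only on $\varepsilon$. We first treat a block of $b=\lfloor n^{2/3}\rfloor$ consecutive levels, starting when the number of clusters reaches $n\ge2$. Its duration is $U=S_n+\dots+S_{n-b+1}$, and

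$$
\langle U\rangle=\frac b{\varepsilon n}\bigl[1+O(n^{-1/3})\bigr].
$$

Since the mean is known, it suffices to bound the lower tail of $U$. Put $\eta=n^{-1/6}$ and $s=(1-\eta)b/\varepsilon n$. We may assume $s<1$, because this excludes only finitely many $n$, which can be absorbed in the constants. We need three counts.

- $B$ is the number of failed trials in the block. By Eq. (21), $\langle B\rangle=b/\varepsilon$ and $\operatorname{Var}B=b\mu/\varepsilon^2$.
- $W$ is the number of heads, other than the leader, whose phase is at least $1-s$ when the block starts. It is binomial, with $\langle W\rangle\le(1-\eta)b/\varepsilon$ and $\operatorname{Var}W\le b/\varepsilon$.
- $A$ is the number of failed trials in the block that leave their target at a phase of at least $1-s$. That phase is uniform by Sec. V B, so $\langle A\rangle=s\langle B\rangle\le Cb^2/n$.

Each failure is followed by a drive that ends with a head reaching the threshold. If $U\le s$, all $B$ of these firings take place within a time $s<1$ of the start of the block.

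For each of them, trace the firing head back to the most recent of three events: the start of the block, its previous firing, or its last pulse. This event cannot be a firing, since a free cycle lasts one time unit. The head therefore had a phase of at least $1-s$ either at the start of the block or just after a failed trial. Different firings are traced back to different contributions to $W$ or $A$. Hence $U\le s$ implies $B\le W+A$, and so

$$
|B-\langle B\rangle|+|W-\langle W\rangle|+A\ge\eta b/\varepsilon.
$$

Markov's inequality gives

$$
\Pr(U\le s)\le C\,\frac{\sqrt b+b^2/n}{\eta b}\le C\eta.
$$

The positive and negative parts of $U-\langle U\rangle$ have the same mean. Therefore

$$
\bigl\langle|U-\langle U\rangle|\bigr\rangle\le2(\langle U\rangle-s)+2s\Pr(U\le s)\le C\,b\,n^{-7/6}\le C\sum_{j=n-b+1}^nj^{-7/6}.
$$

To prove Eq. (23), cut the levels $L,L-1,\dots,n+1$ into such blocks, starting from the top. The complete blocks contribute at most $C\sum_{j>n}j^{-7/6}\le Cn^{-1/6}$. There may be one incomplete block at the bottom. It contains $O(n^{2/3})$ levels, all above $n$, so its mean duration is at most $Cn^{-1/3}$, and its mean absolute deviation is at most twice that. The triangle inequality completes the proof.
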